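\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\def\ca{\mathring}
\def\cR{\mathcal R}
\def\cI{\mathcal I}
\def\pr{{\rm pr}}
\def\eps{\epsilon}

\begin{document}

\title[Conditional probability matching to every order]{Conditional probability matching to every order and the signed root likelihood ratio statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coverage of posterior quantiles for a scalar interest parameter is studied conditionally on an ancillary statistic. For every $k$, necessary and sufficient conditions are obtained for the conditional coverage error to be $O(n^{-(k+1)/2})$. The conditions are linear in the prior. They are given in closed form for $k\le4$, and for all $k$ when there is no nuisance parameter. The case $k=2$ supplies the converse of a theorem of DiCiccio, Kuffner and Young. In general no order of matching implies the next. For the scale parameter of a location-scale model, third-order matching forces exact matching, and the exceptions at second order are identified.
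\end{abstract}

\maketitle

\section{Introduction}

A posterior quantile for a scalar interest parameter can be judged by its coverage as a confidence limit. When the model has an ancillary statistic, it is the coverage given that statistic which matters. We call a prior conditional matching of order $k$ if this coverage differs from the nominal level by $O(n^{-(k+1)/2})$, where $n$ is the sample size. The purpose of this paper is to characterize such priors for every $k$, with nuisance parameters present.

For unconditional coverage, the first-order condition is due to Welch \& Peers (1963) and Peers (1965), and the second-order condition to Mukerjee \& Dey (1993) and Mukerjee \& Ghosh (1997); see Datta \& Mukerjee (2004). DiCiccio, Kuffner \& Young (2012) showed that these two conditions, together with a conditional form of the first, are sufficient for second-order conditional matching. Other routes to that order compare the Bayesian and frequentist versions of the $R^*$ statistic of Barndorff-Nielsen (1986), often allowing the prior to depend on the data (DiCiccio \& Martin, 1993; Casella, DiCiccio \& Wells, 1995; Sweeting, 1995; Fraser \& Reid, 2002). DiCiccio \& Young (2010) made such a comparison for exponential families. For a single observation and no nuisance parameter, Lindley (1958) showed that exact agreement requires a location model; see also Fraser (2011). We know of no earlier characterization of conditional matching beyond second order.

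Our main result, Theorem 1, states that matching of order $k$ is equivalent to $k$ conditions, each linear in the prior, and gives the leading term of the coverage error. The conditions arise from the map that carries the maximum likelihood estimate along its profile curve until the signed root statistic reaches a given value. To second order, they say that this map nearly preserves the prior measure. Theorem 2 deduces the converse of the result of DiCiccio et al.\ (2012). Theorem 3 is a version of Lindley's theorem at each finite order. We then show by example that all the orders are distinct, and in Theorem 4 we determine the conditional matching priors for the scale parameter of a location-scale model.

\section{Notation}

Let $\theta=(\psi,\phi)$ range over an open set $\Theta\subset\mathbb R^{q+1}$, where $\psi$ is the interest parameter and $q\ge0$. Write $L(\theta)$ for the log likelihood and $\hat\theta$ for its maximizer. Suppose that $(\hat\theta,A)$ is sufficient and that $A$ is ancillary. We fix a sequence $a=a_n$ of values of $A$, write $\pr_\theta$ for probability given $A=a$, and usually suppress dependence on $n$ and $a$. The prior density $\pi$ may be improper, and may depend on $n$ and $a$.

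Put $\eps=n^{-1/2}$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, let $\varphi_n$ be the $N(0,n^{-1})$ density, and put $\gamma_n=\varphi_n(0)$. We assume that $\hat\theta$ has a conditional density. By sufficiency and ancillarity it has the exact form
\begin{equation}\label{dens}
p(\hat\theta;\theta)=\gamma_n^{q+1}c(\hat\theta)\exp\{-nK(\theta,\hat\theta)\},\qquad
K(\theta,\hat\theta)=n^{-1}\{L(\hat\theta)-L(\theta)\}
\end{equation}
for some function $c$; compare Barndorff-Nielsen (1983). Subscripts on $K$ denote derivatives in its first argument, and $\partial_r=\partial/\partial\theta^r$. In arrays, $r,s,t,u$ run over $1,\ldots,q+1$ and $i,j,l,m$ over $2,\ldots,q+1$, with the summation convention. Put $g_{rs}(\theta)=K_{rs}(\theta,\theta)$ and $g_{rst}(\theta)=K_{rst}(\theta,\theta)$, and let $(g^{rs})$ be the inverse of $(g_{rs})$. Thus $ng_{rs}(\hat\theta)$ is the observed information.

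All order statements are uniform on compact subsets of $\Theta$. We may therefore work with $\theta$ and $\hat\theta$ in a neighbourhood of a given point $\theta_0$. The neighbourhood does not depend on $n$ and may be shrunk finitely often. Let $\cR$ be the class of smooth functions that, together with each of their derivatives, are bounded there uniformly in large $n$. A term $n^{-j}\cR$ in a formula stands for $n^{-j}$ times such a function. The inverse and implicit function theorems preserve $\cR$ when the relevant Jacobian is bounded away from zero. So does division by a coordinate $x$ of a function that vanishes at $x=0$. A quantity is \emph{negligible} if it is $O(n^{-j})$ for every $j$. Finally, $\chi$ denotes a smooth function with values in $[0,1]$ and small support that equals one near the origin.

\begin{condition}
Near each $\theta_0$, the functions $K$, $\log c$ and $\log\pi$ belong to $\cR$, and the eigenvalues of $(g_{rs})$ are bounded away from zero.
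\end{condition}

\begin{condition}
For each $\delta>0$, the event $|\hat\theta-\theta|>\delta$ has negligible probability, both under $\pr_\theta$ and under the posterior distribution given $(\hat\theta,a)$.
\end{condition}

These conditions permit Laplace's method in both the sample space and the parameter space. Smoothness of $c$ excludes lattice behaviour. Laplace's method and an interpolation inequality are recorded as Lemmas \ref{laplace} and \ref{interp} in the Appendix.

Let $U(\psi,\hat\theta)$ be the posterior probability that the interest parameter is at least $\psi$. The conditional coverage of the posterior $1-\alpha$ quantile is
$$
C(\alpha,\theta)=\pr_\theta\{U(\psi,\hat\theta)\ge\alpha\}.
$$
The prior is \emph{conditional matching of order $k$} if $C(\alpha,\theta)=1-\alpha+O(\eps^{k+1})$ uniformly in $\alpha$.

When $A$ is treated as random, we require the conditions to hold \emph{in probability}. This means that, for each $\eta>0$, they hold along every sequence $a_n$ taken from some sets of probability at least $1-\eta$ for large $n$. A bound that holds along every such sequence is uniform on those sets. The results below then hold with $O_p$ in place of $O$.

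\section{Signed root statistic and its adjustment}

Let $\tilde\theta=(\psi,\tilde\phi)$ maximize the likelihood for given $\psi$, locally near $\hat\theta$. Write the signed root statistic as $R=n^{1/2}\rho_0$, so that
$$
\rho_0(\psi,\hat\theta)={\rm sgn}(\hat\psi-\psi)\{2K(\tilde\theta,\hat\theta)\}^{1/2}.
$$
Now $2K(\tilde\theta,\hat\theta)$ is $(\hat\psi-\psi)^2$ times a member of $\cR$ that equals $1/g^{11}$ at $\psi=\hat\psi$. Hence $\rho_0\in\cR$, and $\partial\rho_0/\partial\psi$ is negative and bounded away from zero.

Call $\rho(\psi,\hat\theta)$ an \emph{adjusted root} if $\rho-\rho_0\in n^{-1}\cR$. For small $x$, let $S_x(\hat\theta)$ be the value of $\tilde\theta$ at the $\psi$ that solves $\rho(\psi,\hat\theta)=x$. In the case $\rho=\rho_0$ we write $T_x$ for this map. Then $T_0$ is the identity and $S_x-T_x\in n^{-1}\cR$. Consequently $(\psi,\hat\theta)$, $(x,\hat\theta)$ and $(x,\tilde\theta)$ are three systems of local coordinates, with transition maps in $\cR$.

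Put $Q=K(\theta,\hat\theta)-K(\tilde\theta,\hat\theta)$, regarded as a function of $(x,\tilde\theta,\phi)$. It is a uniformly positive definite quadratic form in $\phi-\tilde\phi$, with coefficients in $\cR$. Lemma \ref{laplace} therefore applies to $Q$ in either of the variables $\phi$ and $\tilde\phi$. For fixed $\psi$, formula \eqref{dens} becomes
\begin{gather}
p(\hat\theta;\theta)\,d\hat\theta=\varphi_n(x)\gamma_n^q\,\omega(x,\tilde\theta)e^{-nQ}\,dx\,d\tilde\phi,\nonumber\\
\omega=c(\hat\theta)\,e^{n(x^2-\rho_0^2)/2}\left|\frac{\partial\hat\theta}{\partial(x,\tilde\phi)}\right|,\label{omega}
\end{gather}
and $\log\omega\in\cR$. With the kernel $\kappa=\gamma_n^q\omega e^{-nQ}\chi(\phi-\tilde\phi)$, define
$$
f(x,\theta)=\int\kappa\,d\tilde\phi,\qquad (M_x\pi)(\tilde\theta)=\int\kappa\,\pi(\psi,\phi)\,d\phi .
$$
By Condition 2, the density of $\rho$ under $\pr_\theta$ is $\varphi_n(x)\chi(x)f(x,\theta)$, apart from negligible mass.

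The posterior is obtained from the same kernel. Locally, the measure $\pi(\theta)p(\hat\theta;\theta)\,d\theta\,d\hat\theta$ equals $\varphi_n(x)\kappa\pi\,dx\,d\tilde\theta\,d\phi$. Integrate over $\phi$ and substitute $\tilde\theta=S_x(\hat\theta)$. Apart from negligible mass, the posterior density of $\rho$ is then $\varphi_n(x)\chi(x)P(x,\hat\theta)/\bar P(\hat\theta)$, where
\begin{equation}\label{P}
P(x,\hat\theta)=(M_x\pi)\{S_x(\hat\theta)\}\det\frac{\partial S_x}{\partial\hat\theta},\qquad
\bar P(\hat\theta)=\int\varphi_n\chi P\,dx .
\end{equation}
Both $\log f$ and $\log P$ belong to $\cR$, and $P$ is linear in $\pi$.

We now choose $\rho$, without reference to the prior, to make $f$ close to one. Starting from $\rho_0$, and writing $f_j$ for the function $f$ belonging to $\rho_j$, set
\begin{equation}\label{iter}
\rho_{j+1}=\rho_j-n^{-1}b_j(\rho_j,\tilde\theta),\qquad
b_j(x,\theta)=\frac1x\log\frac{f_j(x,\theta)}{f_j(0,\theta)} .
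\end{equation}
The first step is essentially the adjustment of Barndorff-Nielsen (1986); see also Jensen (1992). Repeating it is an analytic counterpart of prepivoting (Beran, 1987) at the constrained estimate (Lee \& Young, 2005). The next two lemmas are proved in the Appendix.

\begin{lemma}\label{pivot}
For every $j\ge0$, $\log f_j\in n^{-j}\cR$ and $\rho_{j+1}-\rho_j\in n^{-j-1}\cR$.
\end{lemma}

The first two terms of $P$ can be written down. The leading term is
\begin{equation}\label{J}
J(x,\hat\theta)=\pi\{T_x(\hat\theta)\}\det\frac{\partial T_x}{\partial\hat\theta},
\end{equation}
the density of the prior measure pulled back by $T_x$. For the next term, let a tilde on a derivative of $K$ indicate evaluation at $(\tilde\theta,\hat\theta)$, and put
$$
\rho^*=\rho_0+\frac1{n\rho_0}\log\frac{u}{\rho_0},\qquad
u=-\tilde K_1\frac{|\tilde K_{ij}|^{1/2}}{|g_{rs}(\hat\theta)|^{1/2}}\det\frac{\partial T_x}{\partial\hat\theta}\bigg|_{x=\rho_0}.
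$$
Then $n^{1/2}\rho^*$ is the usual $R^*$. Let $S_x^*$ be the map belonging to $\rho^*$, and let $(V^{ij})$ be the inverse of $(\tilde K_{ij})$. Regard $V^{ij}$ and $\tilde K_{jlm}$ as functions of $\tilde\theta$ at fixed $x$, by taking $\hat\theta=T_x^{-1}(\tilde\theta)$, and define
\begin{gather}
H_x\pi=\tfrac12\partial_i\big\{V^{ij}\partial_j\pi-\pi\big(\partial_jV^{ij}+V^{ij}V^{lm}\tilde K_{jlm}\big)\big\},\nonumber\\
P^*(x,\hat\theta)=(\pi+n^{-1}H_x\pi)\{S_x^*(\hat\theta)\}\det\frac{\partial S_x^*}{\partial\hat\theta}.\label{Pstar}
\end{gather}

\begin{lemma}\label{closed}
If $\rho=\rho_N$ with $N\ge2$, then $P-J\in n^{-1}\cR$ and $P-P^*\in n^{-2}\cR$.
\end{lemma}

The Bayesian version of $R^*$ replaces the last determinant in $u$ by $\pi(\hat\theta)/\pi(\tilde\theta)$. The equation $J(x,\cdot)=\pi$, which says that $T_x$ preserves the prior measure, is thus a restatement of the strong matching requirement in the work cited in Section 1.

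\section{Conditional matching}

Fix $k\ge1$ and $N>k$. Take $\rho=\rho_N$ and $Z=n^{1/2}\rho$. By Lemma \ref{pivot},
\begin{equation}\label{normal}
\sup_z|\pr_\theta(Z\le z)-\Phi(z)|=O(n^{-N}).
\end{equation}
The value assigned to $Z$ outside the neighbourhood is immaterial. Define
$$
\Delta_j(\hat\theta)=\frac{\partial^jP(x,\hat\theta)}{\partial x^j}\bigg|_{x=0}.
$$
Lemma \ref{laplace} expands $\Delta_j$, to any prescribed power of $n^{-1}$, as a linear differential operator applied to $\pi$. Its coefficients can be computed from the likelihood $K$ alone, since the requirement that \eqref{dens} integrate to one determines $c$ to every order.

By \eqref{P}, and because $\rho$ decreases in $\psi$, the difference $U(\psi,\hat\theta)-G(Z,\hat\theta)$ is negligible, where
$$
G(z,\hat\theta)=\bar P(\hat\theta)^{-1}\int_{-\infty}^z\varphi(y)\chi(\eps y)P(\eps y,\hat\theta)\,dy .
$$
Define polynomials by $\Gamma_0=0$, $\Gamma_1=1$ and $\Gamma_j(z)=z^{j-1}+(j-1)\Gamma_{j-2}(z)$. Integration by parts gives
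$$
\int\{1(y\le z)-\Phi(z)\}y^j\varphi(y)\,dy=-\varphi(z)\Gamma_j(z).
$$
Taylor expansion of $P$ in its first argument therefore yields, uniformly in $z$,
\begin{equation}\label{G}
G(z,\hat\theta)-\Phi(z)=-\frac{\varphi(z)}{\bar P(\hat\theta)}\sum_{j=1}^k\frac{\eps^j}{j!}\Delta_j(\hat\theta)\Gamma_j(z)+O(\eps^{k+1}).
\end{equation}
Here $\bar P=\pi+O(n^{-1})$ by Lemma \ref{closed}. We can now state the main result.

\begin{theorem}\label{main}
Under Conditions 1 and 2, the following are equivalent for each $k\ge1$:
\begin{enumerate}
\item[(a)] $\pi$ is conditional matching of order $k$;
\item[(b)] $C(\alpha,\theta)=1-\alpha+O(\eps^{k+1})$ at $k$ distinct fixed levels $\alpha\in(0,1)$;
\item[(c)] $\Delta_j=O(\eps^{k+1-j})$ for $j=1,\ldots,k$;
\item[(d)] $U(\psi,\hat\theta)=\Phi(Z)+O(\eps^{k+1})$.
\end{enumerate}
In {\rm(c)}, $P$ may be replaced by \eqref{J} if $k\le2$, and by \eqref{Pstar} if $k\le4$. Moreover, if $k=1$ or $\pi$ is conditional matching of order $k-1$, then for fixed $\alpha=\Phi(z)$,
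\begin{equation}\label{error}
C(\alpha,\theta)=1-\alpha-\frac{\varphi(z)}{\pi(\theta)}\sum_{j=1}^k\frac{\eps^j}{j!}\Delta_j(\theta)\Gamma_j(z)+O(\eps^{k+1/2}).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{G}, (c) implies (d). By \eqref{normal}, (d) implies (a), and (a) includes (b). The replacements of $P$ are justified by Lemma \ref{closed}.

To prove that (b) implies (c), fix $\alpha=\Phi(z)$ and define $\xi(\hat\theta)$ by $G\{z+\xi(\hat\theta),\hat\theta\}=\alpha$. For bounded values of its first argument, $G$ belongs to $\cR$, and both $G-\Phi$ and its derivative in that argument are $O(\eps)$. Hence $\xi\in\cR$ and $\xi=O(\eps)$, and
\begin{equation}\label{xi}
\Phi(z)-\Phi\{z+\xi(\hat\theta)\}=G(z,\hat\theta)-\Phi(z)+O\{\eps|\xi(\hat\theta)|\}.
\end{equation}
Up to a negligible change of threshold and an event of negligible probability, $U\ge\alpha$ is the event $Z\ge z+\xi(\hat\theta)$.

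Suppose it is known that $\xi=O(\eps^s)$, where $1\le s\le k+1/2$. Lemma \ref{interp} shows that the gradient of $\xi$ is $O(\eps^{s-1/4})$. By \eqref{dens} and Conditions 1 and 2, $|\hat\theta-\theta|\le\eps^{3/4}$ except with negligible probability. Off the exceptional event, then, $\xi(\hat\theta)=\xi(\theta)+O(\eps^{s+1/2})$. It follows from \eqref{normal} that
\begin{equation}\label{step}
C(\alpha,\theta)=1-\Phi\{z+\xi(\theta)\}+O(\eps^{s+1/2}).
\end{equation}
If $\alpha$ is one of the levels in (b), this gives $\xi=O(\eps^{s+1/2})$. Starting at $s=1$, we reach $\xi=O(\eps^{k+1})$ in $2k$ steps.

By \eqref{xi} and \eqref{G}, the sum in \eqref{G} is therefore $O(\eps^{k+1})$ at $k$ distinct values of $z$. Since $\Gamma_j$ has degree $j-1$, the matrix of the values of $\Gamma_1,\ldots,\Gamma_k$ at these points is invertible. Thus $\eps^j\Delta_j=O(\eps^{k+1})$ for each $j\le k$, which is (c).

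Under the hypothesis of the last assertion, the same argument gives $\xi=O(\eps^k)$. Now \eqref{error} follows from \eqref{step} with $s=k$, together with \eqref{xi} and \eqref{G}.
\end{proof}

\begin{corollary}
Among priors satisfying Conditions 1 and 2, those that are conditional matching of order $k$ form a convex cone. Any two of them give posterior distribution functions for $\psi$ that differ uniformly by $O(n^{-(k+1)/2})$.
\end{corollary}

\begin{proof}
The two conditions are preserved by positive linear combinations of priors, and (c) is linear in $\pi$. The second assertion follows from (d) and Condition 2, because $Z$ does not involve the prior.
\end{proof}

Related uniqueness results at low orders were given by Staicu \& Reid (2008) for matching priors, and by DiCiccio, Kuffner, Young \& Zaretzki (2015) for $p$-values.

We turn to the case $k=2$. Write $T_x(\hat\theta)=\hat\theta-xv+\frac12x^2w+O(|x|^3)$. Expanding the equations $\tilde K_i=0$ and $K(\tilde\theta,\hat\theta)=x^2/2$ in $x$ gives
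\begin{align*}
g_{is}v^s&=0,& g_{is}w^s&=-g_{ist}v^sv^t,\\
g_{rs}v^rv^s&=1,& g_{rs}v^rw^s&=-\tfrac13g_{rst}v^rv^sv^t .
\end{align*}
Since $v^1>0$, the solution is
$$
v^r=g^{r1}(g^{11})^{-1/2},\qquad w^r=-(g^{rs}-\tfrac23v^rv^s)g_{stu}v^tv^u .
$$
Put
$$
D_1=\partial_r(\pi v^r),\qquad D_2=\partial_r\partial_s(\pi v^rv^s)-\partial_r(\pi w^r).
$$
For a smooth test function $h$, the integral $\int h\{T_x(\hat\theta)\}J(x,\hat\theta)\,d\hat\theta$ equals $\int h\pi$ for all small $x$. Differentiating once and twice at $x=0$, and integrating by parts, we obtain
\begin{equation}\label{Jder}
\frac{\partial J}{\partial x}\bigg|_{x=0}=-D_1,\qquad
\frac{\partial^2J}{\partial x^2}\bigg|_{x=0}=-D_2+2\partial_r(v^rD_1).
\end{equation}

Let $\lambda_{rs}$ and $\lambda_{rst}$ be the expectations of the second and third derivatives of $L$, and let $\ca\lambda_{rs}$ and $\ca\lambda_{rst}$ be their conditional expectations given $A$. Define $\bar D_j$ and $\ca D_j$ by replacing the arrays $g$ in $D_j$ by $-\lambda/n$ and $-\ca\lambda/n$, respectively. Then $\bar D_1=0$ is the Welch--Peers equation and $\bar D_2=0$ is the equation of Mukerjee \& Ghosh (1997). They are conditions (1) and (2) of DiCiccio et al.\ (2012), in the numbering of the arXiv version. To see this, note that when $v$ is computed from $-\lambda/n$, their $\eta\lambda^{r1}$ is $-\eps v^r$, their $\tau^{rs}$ is $-v^rv^s/n$, and their $\nu^{rs}$ is $\lambda^{rs}-\tau^{rs}$. Likewise, their (4) is $\ca D_1=0$, and its relaxed form (3) is $\ca D_1=O_p(n^{-1})$. To pass from observed to expected quantities we use an assumption of the kind made in that paper.

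\begin{condition}
The functions $\pi$, $\lambda_{rs}/n$ and $\lambda_{rst}/n$ are smooth and free of $n$ and $a$, and $(\lambda_{rs})$ is nonsingular. In probability, $\ca\lambda_{rs}/n$ and $\ca\lambda_{rst}/n$ belong to $\cR$, and the conditional second moments of $K_{rs}(\theta,\hat\theta)$ and $K_{rst}(\theta,\hat\theta)$ are bounded. The differences $\ca\lambda_{rs}-\lambda_{rs}$ and $\ca\lambda_{rst}-\lambda_{rst}$, with their first two derivatives, are $O_p(n^{1/2})$.
\end{condition}

\begin{theorem}\label{second}
Under Conditions 1 and 2, $\pi$ is conditional matching of order two if and only if $D_1=O(n^{-1})$ and $D_2=O(n^{-1/2})$. If Conditions 1 and 2 hold in probability and Condition 3 holds, then $\pi$ is conditional matching of order two if and only if
$$
\ca D_1=O_p(n^{-1}),\qquad \bar D_2=0 .
$$
In that case $\bar D_1=0$ holds automatically.
\end{theorem}

\begin{proof}
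If $D_1=O(n^{-1})$, then its derivatives are $O(n^{-1/2})$ by Lemma \ref{interp}. The first assertion thus follows from Theorem \ref{main} and \eqref{Jder}.

We have $-\ca\lambda_{rs}/n=\int K_{rs}(\theta,\hat\theta)p(\hat\theta;\theta)\,d\hat\theta$. Split the integral by means of $\chi(\hat\theta-\theta)$. The local part is $g_{rs}+n^{-1}\cR$ by Lemma \ref{laplace} and \eqref{c} below. The remaining part belongs to $\cR$ and is negligible by the Cauchy--Schwarz inequality, so it lies in $n^{-1}\cR$ by Lemma \ref{interp}. The same argument applies to $\ca\lambda_{rst}$. Hence $\ca D_j=D_j+O_p(n^{-1})$. Condition 3 also gives $\ca D_j=\bar D_j+O_p(n^{-1/2})$, where $\bar D_j$ is nonrandom and free of $n$. The other assertions follow.
\end{proof}

Without a nuisance parameter, the conditions take a simple form at every order. Suppose that $\pi$ is free of $n$ and $a$, and reparametrize so that $\pi=1$. Let $g_j(\hat\theta)$ be the $j$th derivative of $K(\theta,\hat\theta)$ in $\theta$ at $\theta=\hat\theta$. In a location model each $g_j$ is a function of $a$ alone.

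\begin{theorem}\label{scalar}
Let $q=0$ and $\pi=1$, and assume Conditions 1 and 2. Then $\pi$ is conditional matching of order $k$ if and only if
$$
dg_j/d\hat\theta=O(n^{-(k+2-j)/2})\qquad(j=2,\ldots,k+1).
$$
\end{theorem}

The proof is in the Appendix. One consequence does not involve the choice of ancillary. Consider independent and identically distributed observations, with $\Theta$ an interval and with information $i(\theta)$ per observation. Under the usual regularity conditions, $n^{1/2}\{g_2(\hat\theta)/i(\hat\theta)-1\}$ is asymptotically normal, with mean zero and with standard deviation equal to the statistical curvature at $\theta$ (Efron \& Hinkley, 1978). Second-order conditional matching gives $g_2(\hat\theta)=g_2(\theta_0)+O_p(n^{-1})$ for fixed $\theta_0$. But $g_2(\theta_0)$ is a function of $A$, so its distribution is free of $\theta$. Hence $i(\theta)$ and the curvature are constant. A one-parameter model whose curvature is not constant therefore has no fixed prior that is conditional matching of order two, for any ancillary satisfying our conditions.

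\section{Discussion}

Conditional matching of any order has been reduced to linear conditions on the prior. With nuisance parameters and $k\ge5$, we obtain these conditions from the finite recursion \eqref{iter}, and we have no closed form for them. The theory needs the smoothness in Condition 1, which is stated for the conditional model and not in terms of cumulants. Exact ancillarity is less essential. If $A$ has density $p_A(a;\theta)$, the posterior is that obtained from the conditional likelihood and the prior $\pi(\theta)p_A(a;\theta)$, and Theorem \ref{main} applies to this pair whenever it satisfies the assumptions of Section 2.

The orders of matching are all distinct, even for independent and identically distributed data. Let $q=k$, and let $e_1,\ldots,e_{k+1}$ be the coordinate vectors. Observe independent copies of $(X,Y)$, where $X=e_I+We_{I+1}$, $I$ is uniform on $\{1,\ldots,k\}$, $W$ is an independent standard normal variable, and $Y$ given $X$ is $N(X^{\rm T}\theta,1)$. The design is ancillary, and $(g_{rs})$ is the sample mean of $XX^{\rm T}$. For the prior $\pi=\exp(\theta^{k+1})$, the posterior is normal with mean $\hat\theta+n^{-1}g^{-1}e_{k+1}$ and covariance $n^{-1}g^{-1}$. Hence
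$$
C(\alpha,\theta)=\Phi\big\{\Phi^{-1}(1-\alpha)+\eps g^{1,k+1}(g^{11})^{-1/2}\big\}.
$$
The matrix $g$ is tridiagonal, so $g^{1,k+1}=(-1)^kg_{12}g_{23}\cdots g_{k,k+1}/\det g$. Its diagonal entries have positive limits, and the variables $n^{1/2}g_{r,r+1}$ converge jointly to independent $N(0,1/k)$ variables. Thus $n^{(k+1)/2}$ times the coverage error has a nondegenerate limit, and the prior is conditional matching of order $k$ but not $k+1$. For $k=1$, both unconditional equations hold, yet second-order conditional matching fails. For $k\ge2$, second-order conditional matching holds although $\ca D_1\ne0$.

Location-scale models behave differently. Take a sample from the density $\sigma^{-1}\exp[h\{(y-\mu)/\sigma\}]$, with $h$ smooth on the real line. Let $\psi=\sigma$, and let $A$ be the configuration, with $A_i=(Y_i-\hat\mu)/\hat\sigma$. Assume that $\hat\theta$ is consistent and has its usual linear expansion in the score. Assume also that the derivatives of the log density up to third order are locally dominated by square integrable functions. The prior $1/\sigma$ is exactly conditional matching; see DiCiccio, Kuffner \& Young (2017).

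\begin{theorem}\label{ls}
In this model, let $\pi$ be a prior, free of $n$ and $a$, that is not proportional to $1/\sigma$. Suppose that Conditions 1 and 2 hold in probability for $\pi$ and for $1/\sigma$. Then $\pi$ is conditional matching of order two if and only if
\begin{equation}\label{power}
h(y)=h_0-h_1(y-y_0)^{2m},\qquad \pi(\mu,\sigma)=d(\mu+y_0\sigma)/\sigma
\end{equation}
for some constants $h_0$, $y_0$ and $h_1>0$, some positive integer $m$ and some function $d$. In no case is $\pi$ conditional matching of order three.
\end{theorem}

The Appendix gives the proof, and verifies the conditions for \eqref{power} whenever $d$ is smooth, positive and bounded. DiCiccio et al.\ (2012) concluded that, in general, only the prior $1/\sigma$ attains second-order conditional matching in location-scale models. Their calculation takes $\ca\lambda_{\mu\sigma}$ to be nonzero, whereas it vanishes for \eqref{power} with $y_0=0$. For the scale parameter, Theorem \ref{ls} shows that these densities are the only exceptions, and that none remains at third order.

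\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section*{Appendix}

\subsection*{Two standard lemmas}

\begin{lemma}\label{interp}
If $h\in\cR$ and $h=O(n^{-s})$ with $s>0$, then on a smaller neighbourhood every derivative of $h$ is $O(n^{-s+\eta})$ for every $\eta>0$. In particular, a negligible member of $\cR$ belongs to $n^{-j}\cR$ for every $j$.
\end{lemma}

\begin{proof}
Approximate $h$ by its Taylor polynomial of degree $m-1$ on a ball $B$ of radius $\delta$. All norms on polynomials of that degree are equivalent. After rescaling, any derivative of order $l<m$ at the centre is therefore bounded by a constant multiple of
\begin{equation}\label{LK}
\delta^{-l}\sup_B|h|+\delta^{m-l}.
\end{equation}
Take $\delta=n^{-s/m}$ with $m$ large.
\end{proof}

\begin{lemma}\label{laplace}
Let $F(w,y)$ and $h(w,y)$ belong to $\cR$, with $w\in\mathbb R^d$. Suppose that $F$ and its gradient in $w$ vanish at $w=0$, and that its Hessian $(F_{ij})$ there is uniformly positive definite, with inverse $(F^{ij})$. Then, for every $l$,
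$$
\gamma_n^d\int he^{-nF}\chi(w)\,dw=\sum_{j<l}n^{-j}(B_jh)(0,y)+n^{-l}\cR,
$$
where the $B_j$ are linear differential operators in $w$, determined by $F$, with coefficients in $\cR$. For some $b$ not depending on $h$,
$$
B_0h=|F_{ij}|^{-1/2}h,\qquad
B_1h=\tfrac12|F_{ij}|^{-1/2}\big(F^{ij}h_{ij}-F^{ij}F^{lm}F_{jlm}h_i+bh\big).
$$
\end{lemma}

\begin{proof}
Write $F=\frac12w^{\rm T}\Lambda(w,y)w$, with $\Lambda\in\cR$ symmetric and positive definite, and take $\Lambda^{1/2}w$ as the variable of integration. The integral becomes $E\{h^\circ(\eps W,y)\}$, where $W$ is standard normal and $h^\circ\in\cR$ has compact support in its first argument. Apply Taylor's formula to $h^\circ$ and its derivatives in $y$; odd powers of $\eps$ have zero expectation. The expression for $B_1$ is the usual one (Lindley, 1980).
\end{proof}

The integral of $p(\hat\theta;\theta)\chi(\hat\theta-\theta)$ over $\hat\theta$ differs from one by a negligible member of $\cR$. The two lemmas therefore give
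\begin{equation}\label{c}
c=|g_{rs}|^{1/2}+n^{-1}\cR .
\end{equation}

\subsection*{Proof of Lemma \ref{pivot}}

We know that $\log f_0\in\cR$. Suppose that $\rho=\rho_j$ is an adjusted root with $\log f\in n^{-j}\cR$, where we drop the subscript $j$. Then $b\in n^{-j}\cR$, so $\rho_{j+1}-\rho_j\in n^{-j-1}\cR$. The function $\int\varphi_n\chi f\,dx-1$ is negligible and belongs to $\cR$. Lemma \ref{interp}, and Lemma \ref{laplace} applied to $n^j(f-1)$, give
\begin{equation}\label{fzero}
f(0,\theta)=1+n^{-j-1}\cR .
\end{equation}

Use primes for quantities belonging to $\rho_{j+1}$. At fixed $\tilde\theta$, inversion of \eqref{iter} gives $x=x'+n^{-1}b(x',\tilde\theta)+n^{-j-2}\cR$. By definition,
$$
\omega'(x',\tilde\theta)=\omega(x,\tilde\theta)e^{-n(x^2-x'^2)/2}\frac{\partial x}{\partial x'},\qquad
Q'(x',\tilde\theta,\phi)=Q(x,\tilde\theta,\phi).
$$
Now compare the primed and unprimed functions at a common first argument $x$. We find that
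$$
\log\omega'=\log\omega-xb(x,\tilde\theta)+n^{-j-1}\cR,
$$
while $n(Q'-Q)$ belongs to $n^{-j}\cR$ and vanishes at $\tilde\phi=\phi$. So does $b(x,\tilde\theta)-b(x,\theta)$. Hence $\kappa'=\kappa e^{-xb(x,\theta)}(1+e)$, where $e\in n^{-j}\cR$ and the restriction of $e$ to $\tilde\phi=\phi$ belongs to $n^{-j-1}\cR$. By Lemma \ref{laplace}, $\int\kappa e\,d\tilde\phi\in n^{-j-1}\cR$. Thus
$$
f'(x,\theta)=e^{-xb(x,\theta)}f(x,\theta)+n^{-j-1}\cR=f(0,\theta)+n^{-j-1}\cR,
$$
and \eqref{fzero} completes the induction. \qed

\subsection*{Proof of Lemma \ref{closed}}

For $\rho=\rho_0$, pass from the coordinates $(\psi,\hat\theta)$ to $(x,\tilde\theta)$ by way of $(x,\hat\theta)$. This shows that the Jacobian in \eqref{omega} is $|\partial\psi/\partial x|/\det(\partial T_x/\partial\hat\theta)$, where the derivative of $\psi$ is taken at fixed $\hat\theta$. Differentiation of $K(\tilde\theta,\hat\theta)=x^2/2$ gives $|\partial\psi/\partial x|=-x/\tilde K_1$. By Lemma \ref{laplace} and \eqref{c},
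$$
f_0(x,\tilde\theta)=\omega|\tilde K_{ij}|^{-1/2}+n^{-1}\cR=x/u+n^{-1}\cR .
$$
At $x=0$ we have $x/u=(g^{11}|g_{rs}|/|g_{ij}|)^{1/2}=1$. Hence $\rho_1-\rho^*\in n^{-2}\cR$. By Lemma \ref{pivot}, the map $S_x$ belonging to $\rho_N$ satisfies $S_x-S_x^*\in n^{-2}\cR$.

It remains to show, for $\rho=\rho_N$, that $M_x\pi=\pi+n^{-1}H_x\pi+n^{-2}\cR$. Lemma \ref{laplace} gives $M_x\pi=B\pi+n^{-2}\cR$, where
$$
B=m_0+n^{-1}\big\{\tfrac12m_0(V^{ij}\partial_i\partial_j-V^{ij}V^{lm}\tilde K_{jlm}\partial_i)+m_1\big\}
$$
for some $m_0,m_1\in\cR$. Here we have evaluated $V^{ij}$ and $\tilde K_{jlm}$ using $T_x$ in place of $S_x$, which changes the coefficients of $B$ only by $n^{-2}\cR$.

The expansion of the transposed operator $h\mapsto\int\kappa h\,d\tilde\phi$ is, term by term, the formal adjoint of the expansion of $M_x$. To see this, hold $\omega$ and $Q$ fixed, let the explicit factor $n$ in $\kappa$ tend to infinity separately, and apply Fubini's theorem to test functions. Denoting the adjoint by a dagger and taking $h=1$, we obtain
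$$
B^\dagger1=f_N+n^{-2}\cR=1+n^{-2}\cR .
$$
In particular $m_0-1\in n^{-1}\cR$. The operator $E=B-1-n^{-1}H_x$ therefore has its coefficients of orders one and two in $n^{-2}\cR$. Since $H_x^\dagger1=0$, we also have $E^\dagger1\in n^{-2}\cR$, so the remaining coefficient is in $n^{-2}\cR$ as well. Substitution in \eqref{P} proves both assertions. \qed

\subsection*{Proof of Theorem \ref{scalar}}

Let $\cI_m$ consist of the members of $\cR$ that are $O\{(\eps+|\theta-\hat\theta|)^m\}$. The bound \eqref{LK}, on balls of radius proportional to $\eps+|\theta-\hat\theta|$, shows that differentiation maps $\cI_m$ into $\cI_{m-1}$. Hence a member of $\cR$ belongs to $\cI_m$ if and only if its $j$th Taylor coefficient in $\theta-\hat\theta$ is $O(\eps^{m-j})$ for each $j<m$. The same criterion holds for expansion in $x=\rho$, with either $\theta$ or $\hat\theta$ fixed, since $\eps+|\rho|$ and $\eps+|\theta-\hat\theta|$ are of the same order.

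Write $\partial$ and $\hat\partial$ for derivatives in $\theta$ and $\hat\theta$. Condition (c) of Theorem \ref{main} says that $P(x,\hat\theta)-P(0,\hat\theta)\in\cI_{k+1}$. The condition of Theorem \ref{scalar} says that $(\partial+\hat\partial)K\in\cI_{k+2}$.

Since $q=0$, we have $\omega=f_N=1+n^{-N}\cR$. We omit terms in $n^{-N}\cR$, which lie in $\cI_{k+2}$ together with their derivatives. Then \eqref{P} and \eqref{omega} give
$$
P=-\hat\partial\rho/\partial\rho,\qquad K=\tfrac12\rho^2-\eps^2\log\hat\partial\rho+\eps^2\log c .
$$
For any $\beta(\hat\theta)\in\cR$, put $X=\partial+\beta\hat\partial$ and $h=X\rho=(1-\beta P)\partial\rho$. Then
\begin{equation}\label{XK}
XK=\rho h-\eps^2\hat\partial h/\hat\partial\rho+e(\hat\theta),\qquad e=\eps^2(\beta'+\beta c'/c).
\end{equation}

Suppose that (c) holds, and take $\beta=1/P(0,\cdot)$. Then $h\in\cI_{k+1}$, so $XK-e\in\cI_{k+2}$. As $XK$ vanishes at $\theta=\hat\theta$, we have $e=O(\eps^{k+2})$ and $XK\in\cI_{k+2}$. At $\theta=\hat\theta$ the derivative $\partial XK$ equals $(1-\beta)g_2$, so $1-\beta=O(\eps^{k+1})$. Since $\hat\partial K\in\cI_1$, it follows that $(\partial+\hat\partial)K\in\cI_{k+2}$.

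Conversely, suppose that $(\partial+\hat\partial)K\in\cI_{k+2}$, and take $\beta=1$. In the coordinates $(x,\theta)$, the first two terms on the right of \eqref{XK} are $xh-\eps^2\partial h/\partial x$. Their integral against $\varphi_n(x)\chi(x)$ is negligible, by integration by parts. Hence
$$
\int e\{\hat\theta(x,\theta)\}\varphi_n(x)\chi(x)\,dx=O(\eps^{k+2}).
$$
If $e=O(\eps^s)$ with $s\ge2$, Lemma \ref{interp} shows that this integral is $e(\theta)+O(\eps^{s+1/2})$. Iteration gives $e=O(\eps^{k+2})$, so that $xh-\eps^2\partial h/\partial x\in\cI_{k+2}$. The Taylor coefficients $h_j$ of $h$ in $x$ therefore satisfy
$$
h_j-(j+2)\eps^2h_{j+2}=O(\eps^{k+1-j})\qquad(j=0,\ldots,k).
$$
As $h_{k+1}$ and $h_{k+2}$ are bounded, downward induction gives $h_j=O(\eps^{k+1-j})$. Thus $h\in\cI_{k+1}$. This means that $P-1\in\cI_{k+1}$, which implies (c). \qed

\subsection*{Proof of Theorem \ref{ls}}

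By equivariance, $g_{rs}=\sigma^{-2}G_{rs}$, where $G_{rs}$ depends only on $A$. With $F=\sigma\pi$,
$$
D_1=(G^{\sigma\sigma})^{1/2}\{F_\sigma-(G_{\mu\sigma}/G_{\mu\mu})F_\mu\}.
$$
Suppose that $\pi$ is conditional matching of order two, so that $D_1=O_p(n^{-1})$ by Theorem \ref{second}. Since $F$ is not constant, $F_\mu$ must be nonzero at some point. There we find $G_{\mu\sigma}/G_{\mu\mu}=y_0+O_p(n^{-1})$ for a constant $y_0$. It follows that $F_\sigma=y_0F_\mu$ everywhere, so $F=d(\mu+y_0\sigma)$. Taking $\mu+y_0\sigma$ as the location parameter translates $h$, and reduces the problem to the case $y_0=0$. Then $G_{\mu\sigma}=O_p(n^{-1})$.

Put $\zeta(y)=1+yh'(y)$. At $\mu=0$ and $\sigma=1$, the scores of one observation are $-h'$ and $-\zeta$, and the mixed second derivative of its log density is $\zeta'$. Expansion in $\hat\theta$ gives constants $\beta_1$ and $\beta_2$ such that
$$
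-\hat\sigma^{-2}G_{\mu\sigma}=n^{-1}\sum_{i=1}^n(\zeta'-\beta_1h'-\beta_2\zeta)(Y_i)+o_p(n^{-1/2}).
$$
By the central limit theorem, the summand has mean and variance zero. It is continuous and the density is positive, so $\zeta'=\beta_1h'+\beta_2\zeta$ identically.

For $y\ne0$ this equation reads $\zeta'=(\beta_2+\beta_1/y)\zeta-\beta_1/y$. If $\beta_2<0$, then as $y\to\infty$,
$$
\zeta(y)=y^{\beta_1}e^{\beta_2y}\Big({\rm const}-\beta_1\int_1^yt^{-\beta_1-1}e^{-\beta_2t}\,dt\Big)=O(y^{-1}).
$$
Thus $h'(y)=-y^{-1}+O(y^{-2})$, and $e^h$ is not integrable. Reflection of $y$ excludes $\beta_2>0$ in the same way. Hence $yh''=(\beta_1-1)h'$, and on each half-line $h'$ is a multiple of $|y|^{\beta_1-1}$, nonzero by integrability. Smoothness at the origin makes $h'$ a single monomial. Integrability makes its degree odd and its coefficient negative. This proves \eqref{power}.

Conversely, assume \eqref{power} with $y_0=0$. Then $\tilde\mu=\hat\mu$, and $\rho_0$ is a function of $\sigma/\hat\sigma$. So $T_x$ fixes $\mu$ and multiplies $\sigma$ by a factor depending only on $x$. It preserves $d(\mu)\sigma^{-1}d\mu\,d\sigma$, whence $J(x,\cdot)=\pi$. Theorem \ref{main} gives matching of order two.

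Suppose next that matching of order three holds. By what has been proved, we may assume \eqref{power} with $y_0=0$. Divide the function $P$ for $\pi$ by that for $1/\sigma$. By \eqref{P} and Lemma \ref{laplace}, the ratio is
$$
d(\hat\mu)+(2n)^{-1}V\{d''(\hat\mu)-V\tilde K_{\mu\mu\mu}d'(\hat\mu)\}+n^{-2}\cR,
$$
where $V=1/\tilde K_{\mu\mu}$ and $\tilde\theta=S_x(\hat\theta)$. Both priors satisfy (c) with $k=3$, so the derivative of the ratio at $x=0$ is $O_p(n^{-3/2})$. At fixed $\hat\theta$, $V$ is proportional to $\sigma^{2m}$, so its derivative in $x$ is bounded away from zero. Also $V\tilde K_{\mu\mu\mu}=b/\hat\sigma$, where $b$ depends only on $A$. Therefore
$$
d''(\hat\mu)-bd'(\hat\mu)/\hat\sigma=O_p(n^{-1/2})
$$
at every fixed $(\hat\mu,\hat\sigma)$. Eliminating $b$ between $\hat\sigma=1$ and $\hat\sigma=2$ gives $d''=0$. A positive affine function on the real line is constant, contrary to the hypothesis on $\pi$. \qed

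\medskip
Finally, we verify Conditions 1 and 2 for \eqref{power} with $y_0=0$. Put $s=(\hat\mu-\mu)/\sigma$ and $t=\hat\sigma/\sigma$. The likelihood equations are $\sum A_i^{2m-1}=0$ and $2mh_1\sum A_i^{2m}=n$, and
$$
K=-\log t+h_1n^{-1}\sum(s+tA_i)^{2m}-(2m)^{-1}.
$$
The sample moments of the $A_i$ up to order $2m$ are bounded, so $K\in\cR$. The function $K$ is convex in $(s,t)$. Its Hessian at $(0,1)$ is diagonal, with entries that have positive limits in probability. Under $\pr_\theta$, and under the posterior for the prior $1/\sigma$, the density of $(s,t)$ is proportional to $t^{-2}e^{-nK}$. Since $t^{-2}e^{-2K}$ is bounded, convexity makes the probability outside any neighbourhood of $(0,1)$ exponentially small. Multiplying the prior by a smooth, positive and bounded $d$ preserves this property. Lastly, $c$ is a multiple of $\hat\sigma^{-2}$, and Lemma \ref{laplace} bounds the multiplier above and away from zero.

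\section*{References}

\begin{enumerate}
\item Barndorff-Nielsen, O. E. (1983). On a formula for the distribution of the maximum likelihood estimator. {\it Biometrika} {\bf 70}, 343--65.
\item Barndorff-Nielsen, O. E. (1986). Inference on full or partial parameters based on the standardized signed log likelihood ratio. {\it Biometrika} {\bf 73}, 307--22.
\item Beran, R. (1987). Prepivoting to reduce level error of confidence sets. {\it Biometrika} {\bf 74}, 457--68.
\item Casella, G., DiCiccio, T. J. \& Wells, M. T. (1995). Discussion of `The roles of conditioning in inference' by N. Reid. {\it Statist. Sci.} {\bf 10}, 179--85.
\item Datta, G. S. \& Mukerjee, R. (2004). {\it Probability Matching Priors: Higher Order Asymptotics}. New York: Springer.
\item DiCiccio, T. J., Kuffner, T. A. \& Young, G. A. (2012). Objective Bayes, conditional inference and the signed root likelihood ratio statistic. {\it Biometrika} {\bf 99}, 675--86. arXiv:1503.05876.
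\item DiCiccio, T. J., Kuffner, T. A. \& Young, G. A. (2017). A simple analysis of the exact probability matching prior in the location-scale model. {\it Amer. Statist.} {\bf 71}, 302--4.
\item DiCiccio, T. J., Kuffner, T. A., Young, G. A. \& Zaretzki, R. (2015). Stability and uniqueness of $p$-values for likelihood-based inference. {\it Statist. Sinica} {\bf 25}, 1355--76. arXiv:1503.05890.
\item DiCiccio, T. J. \& Martin, M. A. (1993). Simple modifications for signed roots of likelihood ratio statistics. {\it J. R. Statist. Soc.} B {\bf 55}, 305--16.
\item DiCiccio, T. J. \& Young, G. A. (2010). Objective Bayes and conditional inference in exponential families. {\it Biometrika} {\bf 97}, 497--504.
\item Efron, B. \& Hinkley, D. V. (1978). Assessing the accuracy of the maximum likelihood estimator: Observed versus expected Fisher information. {\it Biometrika} {\bf 65}, 457--87.
\item Fraser, D. A. S. (2011). Is Bayes posterior just quick and dirty confidence? {\it Statist. Sci.} {\bf 26}, 299--316.
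\item Fraser, D. A. S. \& Reid, N. (2002). Strong matching of frequentist and Bayesian parametric inference. {\it J. Statist. Plan. Infer.} {\bf 103}, 263--85.
\item Jensen, J. L. (1992). The modified signed likelihood statistic and saddlepoint approximations. {\it Biometrika} {\bf 79}, 693--703.
\item Lee, S. M. S. \& Young, G. A. (2005). Parametric bootstrapping with nuisance parameters. {\it Statist. Prob. Lett.} {\bf 71}, 143--53.
\item Lindley, D. V. (1958). Fiducial distributions and Bayes' theorem. {\it J. R. Statist. Soc.} B {\bf 20}, 102--7.
\item Lindley, D. V. (1980). Approximate Bayesian methods. {\it Trabajos Estad\'{\i}st.} {\bf 31}, 223--45.
\item Mukerjee, R. \& Dey, D. K. (1993). Frequentist validity of posterior quantiles in the presence of a nuisance parameter: Higher order asymptotics. {\it Biometrika} {\bf 80}, 499--505.
\item Mukerjee, R. \& Ghosh, M. (1997). Second-order probability matching priors. {\it Biometrika} {\bf 84}, 970--5.
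\item Peers, H. W. (1965). On confidence sets and Bayesian probability points in the case of several parameters. {\it J. R. Statist. Soc.} B {\bf 27}, 9--16.
\item Staicu, A.-M. \& Reid, N. (2008). On probability matching priors. {\it Can. J. Statist.} {\bf 36}, 613--22.
\item Sweeting, T. J. (1995). A framework for Bayesian and likelihood approximations in statistics. {\it Biometrika} {\bf 82}, 1--23.
\item Welch, B. L. \& Peers, H. W. (1963). On formulae for confidence points based on integrals of weighted likelihoods. {\it J. R. Statist. Soc.} B {\bf 25}, 318--29.
\end{enumerate}

\end{document}
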